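\documentclass[envcountsect, fleqn, 11pt]{llncs}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetAlgorithmName{Mechanism}{mechanism}{List of Mechanisms}

\begin{document}

\title{Budget Feasible Mechanisms on Matroids:\\ A Deterministic $19/7$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A buyer with a budget and an additive valuation wants to purchase an independent set of a matroid whose elements are selfish sellers with private costs. Leonardi, Monaco, Sankowski and Zhang gave a deterministic, polynomial time, individually rational, truthful and budget feasible mechanism with approximation ratio $4$. We give a mechanism with the same properties and ratio $19/7<2.715$ for every matroid. A variant has ratio $(3+\sqrt5)/2<2.619$ whenever parallel elements have equal weights, and in particular for every simple matroid. The best published deterministic ratio was $3$ even with no matroid constraint. Both mechanisms are descending clock auctions.
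\end{abstract}

\section{Introduction}
In a procurement auction a buyer purchases objects or services from sellers whose costs are private. A \emph{budget feasible mechanism}~\cite{singer} makes it optimal for every seller to declare its true cost and keeps the total payment within the budget of the buyer. It is compared with the best purchase of a buyer who knows the costs and pays exactly those costs.

Often the purchase must also satisfy a combinatorial constraint: there is room for only so many workers, or the links bought in a network must not form a cycle. Leonardi, Monaco, Sankowski and Zhang~\cite{lmsz} studied a buyer with an additive valuation who must purchase an independent set of a matroid. Their main theorem is a deterministic polynomial time $4$-approximation. We improve this theorem.

\noindent{\bf Our Results.}
In Section~\ref{sec:general} we give a deterministic, polynomial time, individually rational, truthful and budget feasible mechanism with ratio $19/7$ for every matroid. It needs only an independence oracle, and it makes no assumption on the size of individual weights or costs. In Section~\ref{sec:simple} we change one parameter and one stopping rule, and obtain the ratio $\varphi^2=(3+\sqrt5)/2$, where $\varphi$ is the golden ratio, provided that parallel elements have equal weights.

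We do not determine the optimal ratio. The published lower bound for deterministic mechanisms is $1+\sqrt2\approx2.414$~\cite{cgl}. We also leave open whether $\varphi^2$ can be achieved on all matroids.

\noindent{\bf Related Work.}
Budget feasible mechanisms were introduced by Singer~\cite{singer}. For additive valuations with no further constraint, Chen, Gravin and Lu~\cite{cgl} gave a deterministic $(2+\sqrt2)$-approximation. Gravin, Jin, Lu and Zhang~\cite{gjlz} improved this to $3$, and also gave a randomized $2$-approximation. Their ratio $3$ is optimal against the \emph{fractional} optimum, so a better deterministic ratio has to use the indivisibility of the elements.

For matroids, Amanatidis, Birmpas and Markakis~\cite{abm} also obtained a deterministic $4$-approximation, together with a randomized $3$-approximation. Since a weighted rank function is monotone submodular, work on submodular valuations is relevant as well. For that class Balkanski et al.~\cite{bggst} gave a deterministic clock auction with ratio $4.75$, and Han and Lu~\cite{hanlu} recently reached $3.796$. Anagnostides et al.~\cite{ablmvz} obtained a universally truthful $3$-approximation with no bound on the running time.

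We build on several earlier ideas. Descending prices proportional to the weights are used in~\cite{lmsz}. From~\cite{gjlz} we take the division into a pruning stage and a stage of adaptive offers, and the observation that a refused offer improves the upper bound on the optimum. Truthfulness follows by the usual argument for clock auctions~\cite{ms,bggst}. The new ingredients are a price function with two parameters and the rule that decides which parameter moves.

\section{Preliminaries}
\paragraph{Matroids.}
Let $\mathcal M=(E,\mathcal I)$ be a matroid with $n$ elements and weights $w_e$. We delete loops and elements of weight zero. Two elements are \emph{parallel} if together they form a dependent set, and $\mathcal M$ is \emph{simple} if it has no parallel elements.

For $B\subseteq E$, let $v(B)$ be the largest weight of an independent subset of $B$. The greedy algorithm finds such a subset by scanning $B$ in non-increasing order of weight~\cite{schrijver}. Let $s_i(B)$ be the weight of the $i$th element that it picks, or $0$ if it picks fewer than $i$. For $\theta>0$, we have $s_i(B)\ge\theta$ exactly when $B$ contains an independent set of $i$ elements that each have weight at least $\theta$. The following facts are immediate.
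\begin{itemize}
\item Each $s_i(B)$ is monotone in $B$, and hence so is $v(B)-s_1(B)=\sum_{i\ge2}s_i(B)$.
\item We have $s_i(B-e)\ge s_{i+1}(B)$ and $v(B-e)\ge v(B)-w_e$.
\item If $w_e<s_i(B)$, then $s_i(B-e)=s_i(B)$.
\end{itemize}

\paragraph{Matroid Budget Feasible Mechanisms.}
The matroid, the weights and the budget $b$ are public. Element $e$ has a private cost $c_e\ge0$ and declares a cost $d_e\ge0$. A mechanism selects an independent set $S$ and pays $p_e$ to each $e\in S$. The utility of $e$ is $p_e-c_e$ if $e\in S$, and zero otherwise. The mechanism is
\begin{itemize}
\item \emph{individually rational} if $p_e\ge d_e$ for all $e\in S$;
\item \emph{truthful} if declaring $d_e=c_e$ maximizes the utility of $e$, whatever the others declare;
\item \emph{budget feasible} if $\sum_{e\in S}p_e\le b$;
\item \emph{$\alpha$-competitive} if $w(O)\le\alpha\, w(S)$, where $O$ is an independent set of maximum weight subject to $d(O)\le b$.
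\end{itemize}

\paragraph{Simplifying notations.}
We write $w(B)=\sum_{e\in B}w_e$, and similarly for costs and prices. The input is rational. By scaling we assume that $b=1$ and that the weights are positive integers. All ties are broken by a fixed order on $E$. In the analysis we assume that some element declares a cost of at most $1$, since otherwise $O=\emptyset$.

\section{Mechanisms for Matroids}\label{sec:general}
The mechanism has two stages. The first stage lowers prices continuously and removes an element when its price is about to fall below its declared cost. The second stage buys greedily from the remaining elements.

The prices exploit two consequences of indivisibility: the optimum contains at most one element of cost above $1/2$, and any two elements with prices at most $1/2$ are affordable together. The first stage maintains a set $A$ of \emph{active} elements and two non-decreasing parameters $Y\ge D>0$. An active element is \emph{light} if $w_e\le Y$, and \emph{heavy} otherwise. Let $L$ and $H$ be the sets of light and heavy elements. The price of an active element $e$ is
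\[
\pi_e=\begin{cases}
w_e/(2D) & \text{if } w_e\le D,\\
1/2 & \text{if } D\le w_e\le Y,\\
1/2+(w_e-Y)/(2D) & \text{if } w_e\ge Y.
\end{cases}
\]
Prices are positive, continuous and non-increasing in both parameters. An element is heavy exactly when its price exceeds $1/2$.

The mechanism aims at the ratio $1+\lambda$ for a constant $\lambda\in(3/2,2)$, and we put $\mu=1/(\lambda-1)$. In this section $\lambda=12/7$ and $\mu=7/5$. The following quantities always refer to the current state:
\begin{align*}
&s_i=s_i(L), && W=v(L), && Z=W-s_1, && T=W-s_1-s_2,\\
&G=Y+D, && m=\max\{s_1,D\}, && \sigma=m+D, && F=\lambda\sigma-(\lambda-1)s_3-\max\{s_3,\,W-\sigma\}.
\end{align*}
Since $Y\ge m$, we always have $G\ge\sigma$. We will see that $G$ bounds the contribution of the removed elements to the optimum, and that spending the whole budget on light elements buys weight at least $\sigma$. The condition $G\le F$ will guarantee that the light elements suffice even if some of them refuse their final offers.

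The first stage ends as soon as one of two \emph{stopping rules} holds.
\begin{description}
\item[(S1)] $H=\emptyset$, and $W\le\sigma$ or $G\le F$.
\item[(S2)] $H$ has rank one, $G\ge\mu W$, and $Y\ge\mu s_1$.
\end{description}
Until then the parameters change by two kinds of \emph{moves}. A \emph{$Y$-move} increases $Y$ continuously and keeps $D$ fixed. A \emph{$D$-move} increases $D$ continuously, and increases $Y$ only as much as is needed to maintain $Y\ge D$ and $G\ge F$.

\begin{algorithm}[h]
\KwIn{$\mathcal M=(E,\mathcal I),\mathbf w,\mathbf d$, with budget $b=1$}
\KwOut{$S,\mathbf p$}
Let $A=\{e\in E:d_e\le1\}$, $Y=1/2$ and $D=\eta$, where $\eta=1/(8w(E))$\;
\While{neither \textup{(S1)} nor \textup{(S2)} holds}{
 Choose a $D$-move if $W>\sigma$ and $F\le G<\mu W$, and a $Y$-move otherwise\label{line:choice}\;
 \eIf{some $e\in A$ has $\pi_e=d_e$ and the chosen move would immediately decrease $\pi_e$}{
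  Remove the first such element from $A$\;
 }{
  Perform the move until an element becomes light, a stopping rule holds, the choice in Line~\ref{line:choice} changes, or the price of some $e\in A$ is about to fall below $d_e$\;
 }
}
Let $S=\emptyset$ and $r=1$\;
\ForEach{$e\in A$, in non-increasing order of weight,}{
 \If{$S+e\in\mathcal I$ and $d_e\le\min\{\pi_e,r\}$}{
  Add $e$ to $S$, set $p_e=\min\{\pi_e,r\}$, and decrease $r$ by $p_e$\;
 }
}
\KwRet{$S,\mathbf p$}\;
\caption{A clock auction with two parameters for matroids}
\label{mech}
\end{algorithm}

\begin{theorem}\label{thm:general}
For every matroid, Mechanism~\ref{mech} with $\lambda=12/7$ is deterministic, runs in polynomial time, and is individually rational, truthful, budget feasible and $19/7$-competitive.
\end{theorem}

\subsection{Approximation}
We first analyze the second stage, and then prove the invariants of the first stage that this analysis needs. Lemmas~\ref{lem:bound}--\ref{lem:empty} hold for every $\lambda\in(3/2,2)$.

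Consider the state in which the first stage ends. Let $X=w(S)$, let $r$ be the budget left at the end of the second stage, and put $\delta=2Dr$. An element \emph{refuses} if it is not bought although $S+e\in\mathcal I$ at its turn. Let $N$ be the set of refusing elements. The set $S$ is the greedy solution on $A\setminus N$, so
\begin{equation}\label{eq:greedy}
X=v(A\setminus N).
\end{equation}
Every active element satisfies $d_e\le\min\{\pi_e,1\}$. If $H\neq\emptyset$, the first element scanned is a heavy element $h$, and it is bought. The other heavy elements are parallel to $h$. Hence refusing elements are light. An element refuses only when its declared cost exceeds the budget left at its turn, so
\begin{equation}\label{eq:refuse}
\delta<2Dd_e\le2D\pi_e\le w_e\qquad\text{for all }e\in N.
\end{equation}
If $H\ne\emptyset$, then $2D\pi_h=w_h-(Y-D)$. Therefore $2D(1-r)\le2D\pi(S)\le X-(Y-D)$, that is,
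\begin{equation}\label{eq:heavyvalue}
X\ge G-\delta\qquad\text{if }H\neq\emptyset.
\end{equation}

\begin{lemma}\label{lem:bound}
If $N=\emptyset$, then $w(O)\le X+G$. Otherwise, with $u=\max_{e\in N}w_e$,
\[
w(O)\le\max\{X+G+u-\delta,\ v(A)+G-2\delta\}.
\]
\end{lemma}
\begin{proof}
An element removed while light had $w_e=2Dd_e$ at that time. An element removed while heavy had $d_e>1/2$ and $w_e=Y+D(2d_e-1)$. Both right-hand sides are non-decreasing in $Y$ and $D$. Thus, for the final parameters, $w_e\le2Dd_e$ in the first case and $w_e\le2Dd_e+Y-D$ in the second. The set $O$ contains at most one element of the second kind, so
\[
w(O\setminus A)\le2D\,d(O\setminus A)+Y-D\le G-2D\,d(O\cap A)\le G-k\delta,
\]
where $k=|O\cap N|$ and the last step uses~\eqref{eq:refuse}.

If $k=0$, then $w(O\cap A)\le X$ by~\eqref{eq:greedy}, and so $w(O)\le X+G$. When $N\ne\emptyset$ this is at most $X+G+u-\delta$, because $u>\delta$. If $k=1$, we use $w(O\cap A)\le X+u$. If $k\ge2$, we use $w(O\cap A)\le v(A)$.
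\qed
\end{proof}

The stopping rules are chosen to handle the case in which some element refuses.

\begin{lemma}\label{lem:refusal}
Let $N\neq\emptyset$. Suppose that either \textup{(S1)} holds, or $H$ has rank one, $G\ge\mu W$ and $X\ge\mu s_1$. Then $w(O)\le(1+\lambda)X$.
\end{lemma}
\begin{proof}
We bound both terms in Lemma~\ref{lem:bound}. Suppose first that (S1) holds. The first element bought has weight $s_1$ and price $(s_1-(m-D))/(2D)$. Hence every $B\subseteq L$ that contains it satisfies
\begin{equation}\label{eq:lightvalue}
w(B)\ge2D\pi(B)+m-D.
\end{equation}
Taking $B=S$ gives $X\ge\sigma-\delta$.

Now let $B$ consist of a refusing element of weight $u$ and the elements bought before its turn. This set is independent and $\pi(B)>1$. It has at least three elements, all of weight at least $u$, so $\delta<u\le s_3$. By~\eqref{eq:lightvalue} we have $W>\sigma$, so (S1) gives $G\le F$. The two terms of the maximum in $F$ yield
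\begin{align*}
G+u-\delta&\le\lambda\sigma-(\lambda-1)s_3-\delta\le\lambda(\sigma-\delta)\le\lambda X,\\
W+G-2\delta&\le(1+\lambda)\sigma-(\lambda-1)s_3-2\delta\le(1+\lambda)(\sigma-\delta)\le(1+\lambda)X.
\end{align*}
As $v(A)=W$, this proves the first case.

In the second case $u\le s_1\le(\lambda-1)X$, so~\eqref{eq:heavyvalue} gives $G+u-\delta\le\lambda X$. An independent set contains at most one heavy element, so $v(A)\le w_h+W\le X+(\lambda-1)G$. Using $\lambda<2$ and~\eqref{eq:heavyvalue}, we obtain
\[
v(A)+G-2\delta\le X+\lambda(G-\delta)\le(1+\lambda)X.
\]
This proves the second case.
\qed
\end{proof}

It remains to show that $G\le\lambda X$ when no element refuses. We view the first stage as a sequence of \emph{steps}: moves, removals and admissions. In an \emph{admission}, the heavy elements whose weight has just been reached by $Y$ become light. We count it as a separate step after the move, so that $L$ is fixed throughout each move. Right after an admission we have $s_1=Y$. A light element $e$ is removed only when a $D$-move has been chosen and $w_e\le D$.

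\begin{lemma}\label{lem:cap}
The inequality
\begin{equation}\label{eq:cap}
G\le\max\{\sigma,F\}
\end{equation}
holds after every admission, and it is preserved by $D$-moves and by removals. Moreover, it holds whenever $W>\sigma$ and $G<\mu W$.
\end{lemma}
\begin{proof}
After an admission $G=\sigma$. Inequality~\eqref{eq:cap} says that $Y\le\max\{m,F-D\}$. For fixed $L$, both $m$ and $F-D$ are non-decreasing in $D$. During a $D$-move that starts with $Y=Y_0$ we have $Y=\max\{Y_0,D,F-D\}$, so~\eqref{eq:cap} is preserved. Removing a heavy element changes none of these quantities. Removing an element of weight at most $D$ leaves $m$ and $\sigma$ unchanged. It does not increase $s_3$ or $W$, and hence does not decrease $F$.

We prove the last claim by induction over the steps. Initially $W=0<\sigma$. Admissions and removals of heavy elements have been dealt with. Before a $D$-move or the removal of a light element we have $W>\sigma$ and $G<\mu W$, so~\eqref{eq:cap} holds before the step and therefore after it. Finally, if $W>\sigma$ and $G<\mu W$ at the end of a $Y$-move, then this was so throughout the move. Line~\ref{line:choice} then implies that $G<F$ before the end of the move, and so $G\le F$ at its end.
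\qed
\end{proof}

\begin{lemma}\label{lem:empty}
Once $H$ is empty, only $D$-moves are chosen. If the first stage does not end immediately when $H$ becomes empty, then it ends with $G\le\lambda W$.
\end{lemma}
\begin{proof}
Suppose that the stage continues when $H$ becomes empty, so that $W>\sigma$. We claim that~\eqref{eq:cap} holds at this moment. This is clear after an admission. Otherwise the last heavy element was removed while (S2) failed, so $G<\mu W$ or $Y<\mu s_1$. The latter also implies $G<\mu s_1+D\le\mu\sigma<\mu W$, and the claim follows from Lemma~\ref{lem:cap}.

Now consider any state in which $H=\emptyset$, inequality~\eqref{eq:cap} holds, and (S1) fails. Then $F<G=\sigma<W$. Hence a $D$-move is chosen, and~\eqref{eq:cap} holds after the next step. If that step is a move, it ends with $G=\sigma\le W$ by continuity.

If that step is a removal, let $W'$ be the new value of $W$, and suppose that $W'<\sigma/\lambda$. We have $W'\ge s_2+s_3\ge2s_3$ and $W'\ge W-D\ge W-\sigma/2$. Thus both $s_3$ and $W-\sigma$ are smaller than $\sigma/(2\lambda)$. This gives $F>(\lambda-\frac12)\sigma>G$, a contradiction. Hence $G=\sigma\le\lambda W'$.
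\qed
\end{proof}

The next lemma determines our choice of $\lambda$. Let $\kappa=\lambda-\mu=11/35$.

\begin{lemma}\label{lem:invariant}
For $\lambda=12/7$, the following hold initially and after every step.
\begin{description}
\item[(I1)] $D\le\kappa Y+\lambda Z$.
\item[(I2)] $Y\ge\mu s_1$ or $D\le\kappa s_1+\lambda Z$.
\end{description}
\end{lemma}
\begin{proof}
Initially $L=\emptyset$ and $D\le Y/4$, so both hold. They are preserved by $Y$-moves and by removals of heavy elements. An admission does not decrease $Z$, so it preserves (I1). It also makes $s_1=Y$, so (I2) then follows from (I1).

Consider the end of a $D$-move, or the moment before a light element is removed. Then
\begin{equation}\label{eq:dmove}
W\ge\sigma\qquad\text{and}\qquad F\le G\le\mu W.
\end{equation}
Primes will denote the values after the removal, or the current values if there is no removal. If $s_2>D$, then $Z'\ge s_2'=s_2>D$ and both invariants hold.

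So let $s_2\le D$. Then $\max\{s_3,W-\sigma\}\le T$, and~\eqref{eq:dmove} gives
\begin{equation}\label{eq:sandwich}
\lambda(\sigma-T)\le G\le\mu(\sigma+T).
\end{equation}
The left inequality reads
\begin{equation}\label{eq:Y}
Y\ge\lambda m+(\lambda-1)D-\lambda T.
\end{equation}
Comparing the two ends of~\eqref{eq:sandwich} and using $\sigma\ge2D$, we get $T\ge2\kappa D/(\lambda+\mu)=22D/109$. From~\eqref{eq:Y} and $m\ge D$ we get $Y\ge(17D-12T)/7$. Since $Z'\ge T$,
\[
\kappa Y+\lambda Z'\ \ge\ \frac{11}{35}\cdot\frac{17D-12T}{7}+\frac{12}{7}T\ =\ \frac{187D+288T}{245}\ \ge\ D,
\]
where the last step uses $288\cdot22>58\cdot109$. This proves (I1).

If $D\le\lambda T$, the second alternative of (I2) holds. Otherwise~\eqref{eq:Y} gives
\[
Y>\lambda m-(2-\lambda)D\ge(2\lambda-2)m=\tfrac{10}{7}m\ge\mu s_1',
\]
which is the first alternative.
\qed
\end{proof}

\begin{lemma}\label{lem:ratio}
For $\lambda=12/7$, Mechanism~\ref{mech} is $19/7$-competitive.
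\end{lemma}
\begin{proof}
If $N\ne\emptyset$, Lemma~\ref{lem:refusal} applies, since under (S2) we have $X\ge w_h>Y\ge\mu s_1$. So let $N=\emptyset$. Then $X=v(A)$, and by Lemma~\ref{lem:bound} it suffices to prove $G\le\lambda X$. By (I1) we always have
\begin{equation}\label{eq:G}
G\le(1+\kappa)Y+\lambda Z\le\lambda(Y+Z).
\end{equation}
Under (S2), the monotonicity of $v-s_1$ gives $X\ge w_h+Z>Y+Z$, and we are done.

Under (S1) we have $X=W$. By Lemma~\ref{lem:empty} we may assume that $H$ became empty in the last step. If this step was an admission, then $Y+Z=W$ and~\eqref{eq:G} applies. Otherwise the last heavy element was removed while (S2) failed. Then either $G<\mu W\le\lambda W$, or $Y<\mu s_1$ and (I2) gives $G<(\mu+\kappa)s_1+\lambda Z=\lambda W$.
\qed
\end{proof}

\subsection{Truthfulness}
\begin{lemma}
No element $e$ can increase its utility by declaring $d_e\ne c_e$.
\end{lemma}
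\begin{proof}
Fix the other declarations and consider the reference run in which $d_e=0$. In this run $e$ is never removed and does not refuse. The moves, prices and stopping rules depend on the declarations only through the active set. Hence, under any other declaration, either $e$ is excluded at the start, or the run agrees with the reference run until $e$ is removed or refuses. In each of these events the utility of $e$ is zero.

If $e$ is not bought in the reference run, its utility is therefore always zero. Otherwise let $p\le1$ be its payment in that run. Every declaration yields utility $0$ or $p-c_e$. If $c_e<p$, a truthful $e$ is bought, because its price never increases and so is always at least $p$. If $c_e>p$, a truthful $e$ is not bought. Thus the true cost always yields $\max\{0,p-c_e\}$.
\qed
\end{proof}

\subsection{Individual Rationality and Budget Feasibility}
An element is bought only if $p_e\ge d_e$. Each payment is at most the remaining budget $r$, so the total payment is at most $1$. The set $S$ is independent by construction.

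\subsection{Remarks}
We complete the proof of Theorem~\ref{thm:general} by showing that the first stage can be simulated exactly in polynomial time. Every element is admitted at most once and removed at most once. After each such event we recompute $s_1,s_2,s_3$ and $W$ by the greedy algorithm.

Between two events, the point $(Y,D)$ follows at most a $Y$-move, then a $D$-move, and then another $Y$-move. Indeed, a $D$-move maintains $G\ge F$, so it gives way to a $Y$-move only when $W\le\sigma$ or $G\ge\mu W$, and these conditions persist while $L$ is fixed. Every move ends. A $D$-move ends at the latest when $\sigma=W$. A $Y$-move occurs only while $H\ne\emptyset$, by Lemma~\ref{lem:empty}, and ends at the latest with an admission.

For fixed $L$, the functions $\sigma$ and $F$ are piecewise linear in $D$ with a constant number of pieces. The whole trajectory therefore consists of $O(n)$ line segments. Every condition that can end a segment is linear in $(Y,D)$, including $\pi_e=d_e$ after multiplication by $2D$. So the next endpoint is found by solving $O(n)$ linear equations. It is an affine function of the previous endpoint, with coefficients of polynomial size determined by the input and the current active set. Hence all numbers have polynomial size.

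\section{Mechanisms for simple matroids}\label{sec:simple}
When parallel elements have equal weights, a heavy element forms an independent pair with every light element. This helps twice. An admitted element cannot displace the heaviest light element, and if the heaviest light element refuses, a lighter one can still be bought together with $h$.

Let $\varphi=(1+\sqrt5)/2$. We run Mechanism~\ref{mech} with $\lambda=\mu=\varphi$, so that $1+\lambda=\varphi^2$, and we replace (S2) by the following rule.
\begin{description}
\item[(S2$'$)] $H$ has rank one, $G\ge\varphi W$, and $Y+s_2\ge\varphi s_1$.
\end{description}

\begin{theorem}\label{thm:simple}
Suppose that any two parallel elements have the same weight. Then the modified mechanism is deterministic, runs in polynomial time, and is individually rational, truthful, budget feasible and $\varphi^2$-competitive.
\end{theorem}

Lemmas~\ref{lem:bound}--\ref{lem:empty} remain valid. They use (S2) only through two facts: a non-empty $H$ has rank one at the end, and if the rule fails while $H$ has rank one, then $G<\mu W$ or $Y<\mu s_1$. Both facts hold for (S2$'$). The proofs of truthfulness, individual rationality, budget feasibility and the running time are unchanged, with exact arithmetic in $\mathbb Q(\sqrt5)$. It remains to prove the ratio.

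\subsection{Obtaining the $\varphi^2$ approximation}
Let $B\supseteq L$ contain an element that is heavier than every element of $L$. This element is parallel to no element of $L$. Together with the monotonicity of $v-s_1$, this gives
\begin{equation}\label{eq:pair}
s_2(B)\ge s_1\qquad\text{and}\qquad v(B)-s_1(B)\ge\max\{s_1,Z\}\ge W/2.
\end{equation}
The next lemma replaces Lemma~\ref{lem:invariant}. Recall that $\eta$ is the initial value of $D$.

\begin{lemma}\label{lem:invariant2}
In the modified mechanism, the following hold initially and after every step.
\begin{description}
\item[(J1)] $D\le W+\eta$.
\item[(J2)] $Y+s_2\ge\varphi s_1$ or $D\le\varphi Z+s_2+\eta$.
\end{description}
\end{lemma}
\begin{proof}
Both hold initially, and both are preserved by $Y$-moves and by removals of heavy elements. As before, primes denote the values after a step. An admission does not decrease $W$, so it preserves (J1). By~\eqref{eq:pair} it gives $\varphi Z'+s_2'\ge Z+s_1=W\ge D-\eta$, which proves (J2).

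At the end of a $D$-move, or before the removal of a light element, we have~\eqref{eq:dmove}. Then $W'\ge W-D\ge\sigma-D\ge D$, which proves (J1). If $s_2>D$, then $s_2'>D$ and (J2) holds. Since $Z'\ge T$ and $s_2'\ge s_3$, it also holds if $D\le\varphi T+s_3$.

In the remaining case $s_2\le D$ and $D-s_3>\varphi T$. Then $\max\{s_3,W-\sigma\}\le T$, so
\[
Y\ge F-D\ge\varphi m+(\varphi-1)(D-s_3)-T>\varphi m\ge\varphi s_1',
\]
where we used $\varphi(\varphi-1)=1$. This is the first alternative of (J2).
\qed
\end{proof}

\begin{lemma}
The modified mechanism is $\varphi^2$-competitive.
\end{lemma}
\begin{proof}
First let $N\neq\emptyset$. By Lemma~\ref{lem:refusal} it suffices to show that $X\ge\varphi s_1$ under (S2$'$). If $s_2=0$, this follows from $X>Y$. Let $s_2>0$ and suppose that $X<\varphi s_1$. By~\eqref{eq:heavyvalue},
\[
\delta\ge G-X>\varphi(W-s_1)\ge s_2.
\]
By~\eqref{eq:refuse}, a light element of weight $s_2$ does not refuse. It forms an independent pair with $h$, so~\eqref{eq:greedy} gives $X>Y+s_2\ge\varphi s_1$, a contradiction.

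Now let $N=\emptyset$, so that $X=v(A)$. We show that $G\le\varphi X+\eta$. By $D\le Y$ and (J1), we always have
\begin{equation}\label{eq:G2}
G\le Y+(\varphi-1)Y+(2-\varphi)(W+\eta)\le\varphi\,(Y+W/2)+\eta.
\end{equation}
Under (S2$'$), applying~\eqref{eq:pair} to $B=A$ gives $X\ge Y+W/2$, and the claim follows.

Under (S1), Lemma~\ref{lem:empty} lets us assume that $H$ became empty in the last step. If this step was an admission, we apply~\eqref{eq:pair} and~\eqref{eq:G2} to the state just before it, again with $B=A$. Otherwise the last heavy element was removed while (S2$'$) failed, and $X=W$. Then either $G<\varphi W$, or $Y+s_2<\varphi s_1$ and (J2) gives $G<\varphi s_1+\varphi Z+\eta=\varphi W+\eta$.

Lemma~\ref{lem:bound} now yields $w(O)\le\varphi^2X+\eta$. To remove $\eta$, put $P=w(O)$ and suppose that $P>\varphi^2X$. Then
\[
(P-\varphi^2X)(P-\varphi^{-2}X)=P^2-3PX+X^2
\]
is a positive integer. Hence $P-\varphi^2X\ge1/P\ge1/w(E)>\eta$, a contradiction.
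\qed
\end{proof}

\section{Applications}
\noindent{\bf Uniform Matroid.} A buyer who may hire at most $k\ge2$ workers faces a simple matroid, so Theorem~\ref{thm:simple} gives the ratio $\varphi^2$.

\noindent{\bf Graphic Matroid.} For the purchase of a forest from selfish edges, the ratio is $\varphi^2$ in simple graphs and $19/7$ in multigraphs.

\noindent{\bf Scheduling Matroid.} For the unit-length jobs with deadlines considered in~\cite{lmsz}, the ratio is $19/7$. With integer deadlines, two jobs are parallel only if both have deadline $1$. The ratio is therefore $\varphi^2$ if all jobs with deadline $1$ have the same profit.

\end{document}
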